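# The two convergence rates for eigenvalues of the elastic Neumann–Poincaré operator on real analytic boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues of the elastic Neumann–Poincaré operator of a smooth planar domain accumulate at two points $\pm k_0$. On an ellipse the exponent of convergence at $-k_0$ is twice that at $k_0$, and it has been an open problem to account for such a difference on other boundaries. We show that the rate at $k_0$ is controlled by the continuation of the Schwarz reflection into the domain, and the rate at $-k_0$ by its continuation into the exterior. On every real analytic boundary this gives two exponential bounds, whose exponents differ by a factor of at most two. We then find both rates exactly, in terms of condenser capacities, on two dense classes: boundaries with a rational interior or exterior conformal map, and lemniscates. On every boundary of the first class other than a circle, one exponent is exactly twice the other.

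## 1. Introduction

The subject of this paper is the difference between the rates at which eigenvalues of the elastic Neumann–Poincaré (NP) operator approach their two accumulation points.

The elastic NP operator $\mathbf K$ is the double layer boundary operator of the Lamé system $\mu\Delta+(\lambda+\mu)\nabla\nabla\cdot$, where $\mu>0$ and $\lambda+\mu>0$. Let $\Omega\subset\mathbb R^2$ be a bounded simply connected domain with smooth boundary $\Gamma$. It is proved in [1] that $\mathbf K$ is self-adjoint on $H^{1/2}(\Gamma)^2$ for a suitable inner product, and that its spectrum consists of eigenvalues which can accumulate only at $\pm k_0$, where
$$k_0=\frac{\mu}{2(2\mu+\lambda)}.$$
Let $\lambda_j^+$ be the nonnegative and $\lambda_j^-$ the negative eigenvalues different from $\pm k_0$. We repeat them according to multiplicity and order them so that
$$d_j^\pm:=|\lambda_j^\pm\mp k_0|$$
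is nonincreasing. If a sequence terminates, we continue $d_j^\pm$ by zeros.

For the electrostatic NP operator, upper bounds for the eigenvalues are known on smooth boundaries [8, 11] and on real analytic ones [2]. For the elastic operator, Ando, Kang and Miyanishi [3] proved that if $\Gamma$ is real analytic, then
$$d_j^\pm=o(e^{-\epsilon j})\quad\text{for every }\epsilon<\epsilon_q/8. \tag{1.1}$$
Here $\epsilon_q$ is the modified maximal Grauert radius of a parametrization by a Riemann mapping. This bound is the same at both points. However, on the ellipse with semi-axes $A>B$, the explicit formulas of [1] give
$$\lim_{j\to\infty}(d_j^+)^{1/j}=e^{-\rho/2},\qquad \lim_{j\to\infty}(d_j^-)^{1/j}=e^{-\rho},\qquad \rho=\log\frac{A+B}{A-B}. \tag{1.2}$$
The problem of explaining this difference for general analytic boundaries is raised in [3], and is recorded as unresolved in [12]. To our knowledge, discs and ellipses are the only domains for which the rates have been computed.

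We show that $k_0$ is attached to the interior $\Omega_+=\Omega$, and $-k_0$ to the exterior $\Omega_-$. Near $\pm k_0$ the operator $\mathbf K$ reduces to a sum of two terms (Theorem 3.1). The first is the Friedrichs operator of $\Omega_\pm$. The second is shared by the two points, and has the size of the *square* of the electrostatic NP operator. This leads to two one-sided Grauert radii $\epsilon_\pm$. For every real analytic boundary we prove (Theorem 4.1) that
$$\limsup_{n\to\infty}(d_1^\pm\cdots d_n^\pm)^{2/n^2}\le e^{-\epsilon_\pm},\qquad \tfrac12\epsilon_+\le\epsilon_-\le2\epsilon_+ .$$
All of these inequalities are sharp.

Our main results are exact rates. Suppose that $\Gamma$ is not a circle and that $\Omega_-$ is the conformal image of a disc under a rational function. This includes every boundary parametrized by a Laurent polynomial exterior map. Then (Theorem 5.1)
$$\lim_{j\to\infty}(d_j^+)^{1/j}=e^{-m},\qquad \lim_{j\to\infty}(d_j^-)^{1/j}=e^{-2m}, \tag{1.3}$$
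where $1/m$ is the least capacity of a cut in $\Omega_+$ that makes the Schwarz function single-valued. If instead $\Omega_+$ is such an image, that is, a quadrature domain, then the two points exchange roles. Thus the factor two in (1.2) is shared by a dense class of shapes, and it occurs in both directions. On lemniscates the exact exponents are $\epsilon_+$ and $\epsilon_-$ (Theorem 5.2). None of these exponents depends on the Lamé parameters. We do not determine the exact rates for an arbitrary analytic boundary.

The proofs use several known ingredients. The Friedrichs operator was introduced in [7] in connection with plane elasticity, and it is known to have finite rank on quadrature domains [15]. Lemma 2.2 is a form of the width estimates of Widom [18] and Fisher and Micchelli [6]. The idea of estimating products of singular values is Parfenov's [14]. The extremal cuts are due to Stahl [17], and the use of their symmetry to obtain lower bounds goes back to Stahl and to Gonchar and Rakhmanov [10]. Proposition 5.4 (i) is essentially the theorem of [10] stated for a Hankel form. We prove it by a three-circle argument which also applies to the electrostatic term.

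Section 2 expresses the eigenvalue problem through complex potentials and collects facts on condensers. Section 3 contains the reduction at $\pm k_0$. Section 4 treats general analytic boundaries, and Section 5 gives the exact rates. Some open questions are stated in the Conclusion.

## 2. Preliminaries

### 2.1. The elastic NP operator and complex potentials

From now on $\Gamma\subset\mathbb C$ is a real analytic Jordan curve, oriented counterclockwise, and $\Omega_-$ includes the point $\infty$. The Schwarz reflection $\sigma$ is the antiholomorphic map near $\Gamma$ that fixes $\Gamma$ pointwise, and $S=\bar\sigma$ is the Schwarz function. Put
$$\kappa=\frac{\lambda+3\mu}{\lambda+\mu},\qquad a=\frac1{\kappa+1}=\frac12-k_0,\qquad b=\frac{\kappa}{\kappa^2-1}=\frac{1/4-k_0^2}{2k_0}.$$
Singular values are denoted by $s_j$, and $C$ denotes constants that may change from line to line.

Let $\mathcal D_\pm$ be the space of holomorphic functions on $\Omega_\pm$ with finite Dirichlet integral, modulo constants. Its inner product is $\langle h,\phi\rangle=\int_{\Omega_\pm}h'\overline{\phi'}\,dA$. The Friedrichs form and the antilinear Friedrichs operator are defined by
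$$F_\pm(h,\phi)=\langle h,F_\pm\phi\rangle=\int_{\Omega_\pm}h'\phi'\,dA .$$
We define linear operators $T_\mp:\mathcal D_\mp\to\mathcal D_\pm$ by
$$\langle h,T_\mp\psi\rangle=\frac1{2i}\int_\Gamma\bar\psi\,dh,\qquad h\in\mathcal D_\pm,\ \psi\in\mathcal D_\mp .$$
Integration by parts gives $T_+=T_-^*$. We write $s_j(T)$ for their common singular values.

We often use a conformal map $Z$ from the unit disc $\mathbb D$ onto $\Omega_\pm$ as a coordinate $\xi$. Elements of $\mathcal D_\pm$ are normalized to vanish at $\xi=0$ unless stated otherwise. With $\mathbb T=\partial\mathbb D$ and $f=(S\circ Z)/Z'$, Green's formula gives
$$F_\pm(h,\phi)=\frac1{2i}\int_{\mathbb T}f\phi'\,h'\,d\xi,\qquad \langle h,T_\mp\psi\rangle=\pm\frac1{2i}\int_{\mathbb T}\overline{\psi\circ\sigma}\;h'\,d\xi . \tag{2.1}$$
Up to sign, both functionals of $h$ have the form $\frac1{2i}\int v h'\,d\xi$, where $v$ is holomorphic in a fixed annulus $r<|\xi|<1$. Let $v^-=\sum_{j\ge1}v_{-j}\xi^{-j}$ be the negative part of its Laurent series. The functional is represented by $\sum_{j\geq1}\overline{v_{-j}}\,\xi^j$, and so
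$$\|v^-\|_{L^2(\mathbb T)}\le\sqrt2\,\sup_{\|h\|=1}\Big|\frac1{2i}\int_{\mathbb T}vh'\,d\xi\Big| . \tag{2.2}$$
It also follows that $F_\pm$ and $T_\pm$ are compact, and that their ranges consist of functions analytic across $\Gamma$. By Takagi's factorization, there is an orthonormal system with $F_\pm e_j=s_j(F_\pm)e_j$. The real quadratic form $\operatorname{Re}F_\pm(\phi,\phi)$ thus has eigenvalues $s_j(F_\pm)$ and $-s_j(F_\pm)$, with eigenvectors $e_j$ and $ie_j$.

For $|k|<1/2$ we consider the following real quadratic form on $\mathcal D_+\oplus\mathcal D_-$:
$$Q_k=\frac{(k_0-k)\|\phi_+\|^2-a\operatorname{Re}F_+(\phi_+,\phi_+)}{1-2k}-\frac{(k_0+k)\|\phi_-\|^2-a\operatorname{Re}F_-(\phi_-,\phi_-)}{1+2k}-\operatorname{Re}\langle T_+\phi_+,\phi_-\rangle .$$

**Proposition 2.1.** *The form $Q_k$ is nonincreasing in $k$. If $k\ne\pm k_0$, its nullity equals the multiplicity of $k$ as an eigenvalue of $\mathbf K$.*

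*Proof.* Since $|F_\pm(\phi,\phi)|\le\|\phi\|^2$, we have
$$\partial_kQ_k=-2a\sum_\pm\frac{\|\phi_\pm\|^2+\operatorname{Re}F_\pm(\phi_\pm,\phi_\pm)}{(1\mp2k)^2}\le0 .$$

We recall some facts from [1]. The operators $\mathbf K$ and $\mathbf K^*$ have the same eigenvalues and multiplicities. The single layer potential $\mathbf S[\mathbf g]$ has conormal derivative $(\frac12+\mathbf K^*)\mathbf g$ from outside and $(-\frac12+\mathbf K^*)\mathbf g$ from inside. If $\mathbf K^*\mathbf g=k\mathbf g$ with $k\neq1/2$, then $\mathbf g$ has mean zero. For $k\ne\pm k_0$ it is smooth, because $\mathbf K^2-k_0^2$ is smoothing [3, Section 2].

Hence $\mathbf g\mapsto u=\mathbf S[\mathbf g]$ identifies the eigenspace with the space of continuous, piecewise smooth solutions of the Lamé system off $\Gamma$ such that $u=O(|z|^{-1})$ and
$$(k-\tfrac12)\,\partial_\nu u|_{\rm out}=(k+\tfrac12)\,\partial_\nu u|_{\rm in}.$$
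We regard $u$ as complex-valued. The Kolosov–Muskhelishvili formulas [13] give functions $\phi_\pm,\psi_\pm$, holomorphic in $\Omega_\pm$, such that with $\chi_\pm=\bar z\phi_\pm'+\psi_\pm$,
$$2\mu u=\kappa\phi_\pm-\bar\chi_\pm\ \text{ in }\Omega_\pm,\qquad \partial_\nu u\,ds=-i\,d(\phi_\pm+\bar\chi_\pm)\ \text{ on }\Gamma .$$
The derivatives $\phi_\pm'$ are determined by $u$. Solving the two transmission conditions for $\bar\chi_\pm$, we find that modulo constants they are equivalent to
$$a\bar\chi_+=(k_0-k)\phi_++(k-\tfrac12)\phi_-,\qquad a\bar\chi_-=(k_0+k)\phi_--(k+\tfrac12)\phi_+\quad\text{on }\Gamma. \tag{2.3}$$
A smooth function on $\Gamma$ extends holomorphically to $\Omega_\pm$ if and only if its integral against $dh$ vanishes for all $h\in\mathcal D_\pm$. Applied to $\chi_\pm-\bar z\phi_\pm'$, this criterion reads
$$(k_0-k-aF_+)\phi_+=(\tfrac12-k)T_-\phi_-,\qquad (k_0+k-aF_-)\phi_-=-(\tfrac12+k)T_+\phi_+ . \tag{2.4}$$
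These are the equations of the null space of $Q_k$.

If $\phi_\pm$ are constant, then so are $\psi_\pm$ by (2.3), and $u=0$. Conversely, a solution of (2.4) with $k\ne\pm k_0$ is analytic across $\Gamma$. Then (2.3) defines $\psi_\pm$, and after adjusting two constants we obtain a solution $u$. ∎

The same computation applies to complex harmonic functions $u=\phi_\pm-\bar\psi_\pm$. It gives (2.4) with $k_0=0$ and without $F_\pm$. Therefore
$$s_j(T)=\frac{2\nu_j}{\sqrt{1-4\nu_j^2}}, \tag{2.5}$$
where $\nu_1\ge\nu_2\ge\cdots$ are the eigenvalues of the electrostatic NP operator in $(0,1/2)$. This is a version of the classical relation between Fredholm eigenvalues and the Grunsky operator [5].

### 2.2. Condensers and restriction operators

Let $D$ be one of $\Omega_\pm$, with Dirichlet space $\mathcal D$ and Green function $g_D(z,w)\sim\log(1/|z-w|)$. For a compact set $E\subset D$, let $m(E)$ be the least Green energy of a probability measure on $E$. Thus $1/m(E)$ is the capacity of the condenser $(E,\Gamma)$; see [16].

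We call $E$ a *plate* if it is a finite union of nondegenerate continua and $D\setminus E$ is connected. In this case let $\omega=\omega_E$ be the continuous function on $\overline D$ that is $0$ on $\Gamma$, is $1$ on $E$, and is harmonic elsewhere. The Green potential of the equilibrium measure is $m(E)\omega$, and $m(E)=2\pi/\int|\nabla\omega|^2dA$. If $D\setminus E$ is conformally equivalent to $\{e^{-m}<|w|<1\}$, then $m(E)=m$.

**Lemma 2.2.** *Let $E$ be a plate and $m=m(E)$.*

(i) *Let $0<\eta<1$. The restriction operator $G_\eta:\mathcal D\to L^2(\{\omega>1-\eta\})$, with area measured in the coordinate $\xi$, satisfies $\limsup s_j(G_\eta)^{1/j}\le e^{-(1-\eta)m}$.*

(ii) *There are spaces $\mathcal R_n$ of dimension $n+1$, consisting of functions holomorphic on $\overline D$, such that*
$$\|g\|+\max_\Gamma|g|\le e^{(m+o(1))n}\max_E|g|\qquad\text{uniformly for } g\in\mathcal R_n .$$

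*Proof.* We work in $\mathbb D$. Choose Blaschke products $B_n$ with zeros $a_{n,1},\dots,a_{n,n}\in E$ whose normalized counting measures tend to the equilibrium measure. Then $\frac1n\log|B_n|\to-m\omega$ locally uniformly in $\mathbb D\setminus E$. For large $n$, the modulus $|B_n|$ lies between two positive constants on $\{||\xi|-1|\le1/n\}$.

If $\phi\in\mathcal D$ vanishes at the zeros of $B_n$, the maximum principle on $|\xi|\le1-1/n$ gives $|\phi|\le Cn\|\phi\||B_n|$ there. These are at most $n$ linear conditions on $\phi$. Also $|B_n|\le e^{-((1-\eta)m-o(1))n}$ on $\{\omega\ge1-\eta\}$. This proves (i).

Let $\mathcal R_n=\{P/\prod_j(1-\bar a_{n,j}\xi):\deg P\le n\}$. For $g\in\mathcal R_n$, the function $g/B_n$ is holomorphic off $E$, including at infinity. The maximum principle and the two-constants theorem give
$$\max_{\mathbb T}|g|\le\max_{\omega=1/2}|g/B_n|\le e^{(m/2+o(1))n}\big(\max_E|g|\,\max_{\mathbb T}|g|\big)^{1/2}.$$
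Moreover $|g|\le C\max_{\mathbb T}|g|$ for $|\xi|\le1+1/n$. Hence $\|g\|\le Cn\max_{\mathbb T}|g|$, and (ii) follows. ∎

## 3. Reduction at the two accumulation points

Let
$$N_\pm^{\rm out}(t)=\#\{j:\pm\lambda_j^\pm>k_0+t\},\qquad N_\pm^{\rm in}(t)=\#\{j:\pm\lambda_j^\pm<k_0-t\}.$$
For a compact real quadratic form $q$, let $n(t;q)$ be the number of its eigenvalues greater than $t$. On $\mathcal D_\pm$, regarded as a real space, put
$$q^\pm_\beta(\phi)=a\operatorname{Re}F_\pm(\phi,\phi)+\beta\|T_\pm\phi\|^2 .$$

**Theorem 3.1.** *If $0<\beta_1<b<\beta_2$, there is $C$ such that for all $t>0$*
$$n(t;q^\pm_{\beta_1})-C\le N_\pm^{\rm out}(t)\le n(t;q^\pm_{\beta_2})+C,$$
$$n(t;-q^\pm_{\beta_2})-C\le N_\pm^{\rm in}(t)\le n(t;-q^\pm_{\beta_1})+C .$$

*Proof.* The form $-Q_{-k}$ is obtained from $Q_k$ by exchanging $+$ and $-$ and changing the sign of the last term. So it suffices to consider $+k_0$.

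Fix a small $\delta>0$. Let $X\subset\mathcal D_-$ be the complex span of the Takagi vectors with $s_j(F_-)>\delta$, and let $\Pi$ be the orthogonal projection onto $X^\perp$. Then $X$ has finite dimension and reduces $F_-$. For $|k-k_0|\le\delta$, the operator $J_k=k_0+k-aF_-$ on $X^\perp$ is within $2\delta$ of $2k_0$.

Thus $Q_k$ is negative definite on $X^\perp$. Maximizing over this component gives a form $\widetilde Q_k$ on $\mathcal D_+\oplus X$. It has the same nullity as $Q_k$ and is nonincreasing in $k$. Explicitly,
$$(1-2k)\widetilde Q_k(\phi,x)=(1-2k)Q_k(\phi,x)+(\tfrac14-k^2)\operatorname{Re}\langle J_k^{-1}\Pi T_+\phi,\Pi T_+\phi\rangle . \tag{3.1}$$
This is a compact perturbation of $(k_0-k)(\|\phi\|^2+\|x\|^2)$.

For $k>k_0$ the positive index of $\widetilde Q_k$ is therefore finite. Its min–max values are continuous and monotone in $k$. By Proposition 2.1 they vanish only at eigenvalues of $\mathbf K$, which are isolated. So the positive index increases by the multiplicity each time $k$ decreases through an eigenvalue. Consequently, for $0<t<\delta$, the number $N_+^{\rm out}(t)$ differs by a constant from the positive index of $\widetilde Q_{k_0+t}$. Likewise $N_+^{\rm in}(t)$ differs by a constant from the negative index of $\widetilde Q_{k_0-t}$.

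The subspace where $x=0$ and $T_+\phi\in X^\perp$ has finite codimension independent of $t$. If $\delta$ is small enough, then on this subspace (3.1) lies between
$$(k_0-k)\|\phi\|^2+q^+_{\beta_1}(i\phi)\quad\text{and}\quad(k_0-k)\|\phi\|^2+q^+_{\beta_2}(i\phi).$$
The min–max principle completes the proof. ∎

Every complex $n$-dimensional subspace contains a real $n$-dimensional subspace on which $\operatorname{Re}F_\pm\ge0$. So Theorem 3.1 and the min–max principle give, for some integer $C$,
$$s_{j+C}(F_\pm)+s_{j+C}(T)^2\le Cd_j^\pm,\qquad d^\pm_{4j+C}\le C\big(s_j(F_\pm)+s_j(T)^2\big). \tag{3.2}$$
The factor $4$ in the index is too costly for exact exponents. The next estimate avoids it.

**Proposition 3.2.** *Let $G$ be an operator from $\mathcal D_\pm$ to a Hilbert space with $s_j(G)\le Ce^{-rj}$, $r>0$. Suppose that*
$$|F_\pm(h,\phi)|\le C\|Gh\|\|G\phi\|,\qquad \|T_\pm\phi\|\le C\|G\phi\| .$$
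*Then $d_1^\pm\cdots d_n^\pm\le e^{-rn^2/2+O(n)}$.*

*Proof.* Again consider $+k_0$. The hypotheses say that $F_+=G^*M_1G$ and $T_+=M_2G$ with bounded real-linear $M_1,M_2$. So the form (3.1) is represented by
$$(k_0-k)I+\widetilde G^*M(k)\widetilde G,\qquad \widetilde G=G\oplus I_X .$$
After complexifying the underlying real spaces, $M(k)$ is bounded and holomorphic for complex $k$ with $|k-k_0|<\delta$. The determinant
$$\Delta(k)=\det\big(I+(k_0-k)^{-1}\widetilde G^*M(k)\widetilde G\big)$$
is holomorphic in the punctured disc. It is nonzero at real $k$ that are not eigenvalues. At an eigenvalue it vanishes to order at least the multiplicity.

Let $|k-k_0|=t=e^{-L}$. Over the reals each singular value of $G$ occurs twice. The inequalities of Weyl and Horn [9, Chapter II] give
$$\log|\Delta(k)|\le2\sum_j\log(1+Ce^{L-2rj})+O(L)\le\frac{L^2}{2r}+O(L).$$
Apply Jensen's formula in the annulus between this circle and a fixed larger circle. We obtain
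$$\sum_j\log^+(d_j^+/t)\le \frac{L^2}{2r}+O(L).$$
Taking $L=rn$ proves the claim. ∎

## 4. Exponential convergence on analytic boundaries

Call a plate $E\subset\Omega_\pm$ *admissible* if $\sigma$ extends to an antiholomorphic map from $\Omega_\pm\setminus E$ into $\Omega_\mp$. The extension need not be injective, and it may take the value $\infty$. We define the *one-sided Grauert radii* by
$$\epsilon_\pm=\sup\{m(E):E\subset\Omega_\pm\text{ is admissible}\}.$$
They are positive and do not depend on any parametrization.

**Theorem 4.1.** *For every real analytic boundary and every $\epsilon<\epsilon_\pm$,*
$$d_1^\pm\cdots d_n^\pm\le Ce^{-\epsilon n^2/2}. \tag{4.1}$$
*Moreover, $\frac12\epsilon_+\le\epsilon_-\le2\epsilon_+$.*

*Proof.* Let $E\subset\Omega_\pm$ be admissible. Choose a small $\eta$ such that $\gamma=\{\omega=1-\eta\}$ is a smooth level set avoiding the poles of $f$. We move the integrals (2.1) to $\gamma$. The first one acquires finitely many residues.

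Let $G$ be the direct sum of $G_{2\eta}$ and the finitely many evaluations of derivatives that occur in these residues. Cauchy's estimates give
$$|F_\pm(h,\phi)|\le C\|Gh\|\|G\phi\|,\qquad |\langle\psi,T_\pm\phi\rangle|\le C\|G\phi\|\max_{\sigma(\gamma)}|\psi| . \tag{4.2}$$
By Lemma 2.2 (i),
$$\limsup_{j\to\infty}s_j(G)^{1/j}\le e^{-(1-2\eta)m(E)} . \tag{4.3}$$
Since $\sigma(\gamma)$ is compact in $\Omega_\mp$, Proposition 3.2 applies and yields (4.1).

For the second assertion, let $A=\Omega_\pm\setminus E$. Suppose that $x_1,x_2\in A$ are two preimages of a point $y$ under $\sigma$, counted with multiplicity. The function $g_{\Omega_\mp}(\sigma(\cdot),y)$ is positive and superharmonic on $A$. So it dominates $g_A(\cdot,x_1)+g_A(\cdot,x_2)$.

Both functions vanish on $\Gamma$. Their fluxes through $\Gamma$ are $2\pi$ and $2\pi(2-\omega(x_1)-\omega(x_2))$, respectively. Hence
$$\omega(x_1)+\omega(x_2)\ge1 .$$
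Thus $\sigma$ is injective on $\{\omega<1/2\}$.

Let $\theta<1/2$ be a regular value of $\omega$. Then $E'=\Omega_\mp\setminus\sigma(\{\omega<\theta\})$ is a plate, and it is admissible because $\sigma^{-1}$ continues the reflection. Conformal invariance gives $m(E')=\theta m(E)$. Therefore $\epsilon_\mp\ge\epsilon_\pm/2$. ∎

Let $\Phi:\mathbb D\to\Omega$ be the Riemann mapping used in [3]. For $\epsilon<\epsilon_q$, the plate $\Phi(\{|w|\le e^{-\epsilon}\})$ is admissible. So $\epsilon_+\ge\epsilon_q$ and $\epsilon_-\ge\epsilon_q/2$. Since (4.1) implies $d_n^\pm\le Ce^{-\epsilon n/2}$, Theorem 4.1 contains (1.1).

## 5. Exact rates on algebraic boundaries

Suppose that $S$ is algebraic and has no single-valued meromorphic continuation to $\Omega_\pm$. We use the following theorem of Stahl [17], in the form given in [4, Theorem S].

*Among the compact sets $E\subset\Omega_\pm$ such that $\Omega_\pm\setminus E$ is connected and $S$ continues meromorphically to it, there is a unique smallest set $E_\pm$ that maximizes $m(E)$. It consists of finitely many open analytic arcs and their endpoints. On each arc the jump of $S$ is not identically zero, and the two one-sided normal derivatives of $\omega_{E_\pm}$ are equal.*

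In [4] this is stated for functions holomorphic outside a bounded domain. It applies to the Cauchy integral of $S$ over $\Gamma$, after a Möbius transformation in the case of $\Omega_-$. We call $E_\pm$ the *Stahl cut* and put $m_\pm=m(E_\pm)$. The proofs below will show that these numbers are defined under the hypotheses of our two main theorems.

**Theorem 5.1.** *Suppose that $\Gamma$ is not a circle, and that $\Omega_\mp=\varphi(\mathbb D)$ for a rational function $\varphi$ univalent in a neighborhood of $\overline{\mathbb D}$. Then, with $m=m_\pm$,*
$$\lim_{j\to\infty}(d_j^\pm)^{1/j}=e^{-m},\qquad\lim_{j\to\infty}(d_j^\mp)^{1/j}=e^{-2m}.$$
*At $\pm k_0$ the eigenvalues accumulate equally from both sides:*
$$N_\pm^{\rm in}(t)\sim N_\pm^{\rm out}(t)\sim\frac1{2m}\log\frac1t\qquad(t\to0). \tag{5.1}$$
*At $\mp k_0$ the function $N_\mp^{\rm in}$ is bounded. For $0<\beta_1<b<\beta_2$ there is an integer $C$ such that*
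$$4\beta_1\nu_{j+C}^2\le d_{2j}^\mp\le4\beta_2\nu_{j-C}^2\qquad\text{for all large }j. \tag{5.2}$$

**Theorem 5.2.** *Suppose that $\Gamma=\{z:|R(z)|=1\}$ for a rational function $R$, and that $\Gamma$ is not a circle. Then for both signs $m_\pm=\epsilon_\pm$,*
$$\lim_{j\to\infty}(d_j^\pm)^{1/j}=e^{-m_\pm},$$
*and (5.1) holds with $m=m_\pm$. The ratio of the two exponents lies in $[1/2,2]$.*

Both classes are dense among Jordan curves in the Hausdorff distance. For the first this follows by polynomial approximation of conformal maps, and for the second from Hilbert's lemniscate theorem.

### 5.1. A three-circle lemma across the cut

We identify $D=\Omega_\pm$ with $\mathbb D$, and write $E=E_\pm$, $m=m_\pm$, $\omega=\omega_E$ and $A=D\setminus E$. The endpoints of the arcs will be called *vertices*. By subdividing at finitely many further vertices, we may assume that $f$ continues holomorphically across each open arc from either side.

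If $v$ is holomorphic in $A$, then $v^-$ is holomorphic off $E$, and $v^+=v-v^-$ is holomorphic in $\mathbb D$.

**Lemma 5.3.** *Let $x$ lie on an open arc of $E$, and let $W$ be a small disc about $x$, divided by the arc into $W_1$ and $W_2$. Let $\delta>0$ and $L_n\to\infty$. Let $v_n$ be holomorphic in $A$ and continuous up to $\mathbb T$. Suppose that $v_n|_{W_i}$ extends to a holomorphic function $v_{n,i}$ on $W$ for $i=1,2$, and that*
$$|v_n|\le Ce^{L_n(1-\omega)}\text{ in }A,\qquad|v_{n,i}|\le Ce^{L_n(1-\omega)}\text{ in }W,\qquad\|v_n^-\|_{L^2(\mathbb T)}\le Ce^{-(1+\delta)L_n}.$$
*Then $v_{n,1}-v_{n,2}\to0$ uniformly in a neighborhood of $x$.*

*Proof.* We omit the index $n$. Let $\eta$ be small, with $1-\eta$ a regular value of $\omega$. The Cauchy integral over $\{\omega=1-\eta\}$ gives $|v^-|\le C_\eta e^{\eta L}$ on $\{\omega\le1-2\eta\}$. The maximum principle then gives $|v^+|\le C_\eta e^{2\eta L}$ on $\{\omega\ge1-2\eta\}$. Together these bounds show that
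$$|v^+|\le C_\eta e^{L(1-\omega+2\eta)}\ \text{ in }\mathbb D,\qquad|v^-|\le C_\eta e^{2\eta L}\ \text{ in }A .$$

For points of $W\cap A$, the harmonic measure of $A$ has uniformly bounded density on $\mathbb T$, and its mass there is $1-\omega$. We apply the two-constants theorem, using $\log s\le s$ with $s=e^{(1+\delta)L}|v^-|$ on $\mathbb T$. This gives
$$\log|v^-|\le2\eta L-(1+\delta)L(1-\omega)+C_\eta\quad\text{in }W\cap A .$$

Define $y=1-\omega$ on $W_1$ and $y=\omega-1$ on the rest of $W$. Since the two normal derivatives of $\omega$ agree, $y$ is harmonic in $W$. The function $h_1=v_{n,1}-v^+$ is holomorphic in $W$ and equals $v^-$ on $W_1$. The estimates above give
$$\log|h_1|+Ly\le2\eta L-\delta L\max(y,0)+C_\eta\quad\text{in }W .$$
The left side is subharmonic. We average over discs of a fixed radius centered at points $z$ near $x$, and obtain
$$\log|h_1(z)|\le L\big(|y(z)|+2\eta-c\delta\big)+C_\eta ,$$
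where $c>0$ is independent of $n$ and $\eta$.

Choose $\eta<c\delta/4$. Then $h_1\to0$ uniformly on a neighborhood of $x$ where $|y|<c\delta/4$. The same holds for $h_2=v_{n,2}-v^+$, and $h_1-h_2=v_{n,1}-v_{n,2}$. ∎

### 5.2. Singular values of $F$ and $T$

We begin with the geometry of the two classes. We say that $\Omega_\pm$ is *non-crossing* if every continuation of $\sigma$ within $\Omega_\pm$ takes its values in $\Omega_\mp$, including its limits at branch points.

For a lemniscate, $|R|-1$ has opposite signs on the two sides of $\Gamma$, and $R(\sigma(z))\overline{R(z)}=1$. Hence $S$ is algebraic and both sides are non-crossing.

In Theorem 5.1 put $D=\Omega_\pm$ and $D'=\Omega_\mp=\varphi(\mathbb D)$. The reflection extends to all of $D'$ as
$$\sigma'(\varphi(w))=\varphi(1/\bar w).$$
Its continuations in $D$ are $z\mapsto\varphi(1/\overline{w(z)})$, where $w(z)$ is a branch of $\varphi^{-1}$. Since $z\notin\varphi(\overline{\mathbb D})$, we have $|w(z)|>1$. So $S$ is algebraic, $D$ is non-crossing, and every branch satisfies
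$$\sigma'\circ\sigma=\mathrm{id}. \tag{5.3}$$

Suppose that $\sigma$ were single-valued on a non-crossing side. It would be a proper map of degree one onto the other side. Together with its inverse it would form an anticonformal automorphism of the sphere fixing $\Gamma$, and $\Gamma$ would be a circle. So the Stahl cuts in Theorems 5.1 and 5.2 exist.

We shall use an elementary fact about a positive nonincreasing sequence $x_j$:
$$\liminf x_j^{1/j}\ge e^{-r}\ \text{ and }\ \limsup(x_1\cdots x_n)^{2/n^2}\le e^{-r}\quad\Longrightarrow\quad x_j^{1/j}\to e^{-r}. \tag{5.4}$$
Indeed, the hypotheses give $\sum_{j\le n}\log x_j\sim-rn^2/2$. It remains to bound $\log x_n$ by the mean of $\log x_j$ over $(1-\delta)n<j\le n$ and to let $\delta\to0$.

**Proposition 5.4.** (i) *If $S$ is algebraic and the Stahl cut $E_\pm$ exists, then $\liminf s_j(F_\pm)^{1/j}\ge e^{-2m_\pm}$.*

(ii) *Under the hypotheses of Theorem 5.1, $\lim s_j(T)^{1/j}=e^{-2m}$.*

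*Proof.* Fix a small $\delta>0$ and put $L_n=(m+\delta)n$.

(i) Choose a nonzero polynomial $p$ such that $pf$ is bounded in $A$. Let $V_n$ consist of those $g\in\mathcal R_n$ that vanish to order at least $\delta n$ at every vertex. Then $\dim V_n\ge(1-C\delta)n$ for large $n$, with $C$ independent of $\delta$.

Let $g\in V_n$ with $\max_E|g|=1$, and define $\phi$ by $\phi'=pg$. For large $n$, Lemma 2.2 (ii) and the two-constants theorem give
$$|g|\le e^{L_n(1-\omega)},\qquad\|\phi\|\le Ce^{L_n}.$$
Around a vertex, choose a radius $r$ within which $(m+\delta)(1-\omega)<\delta/2$. The Schwarz lemma then gives
$$|g|\le e^{-\delta n/2}\quad\text{within distance }r/e\text{ of the vertex}. \tag{5.5}$$

We claim that $\|F_\pm\phi\|\ge e^{-(1+\delta)L_n}$ for all such $g$ when $n$ is large. Suppose that this fails along a sequence $g_n$. By (2.1) and (2.2), Lemma 5.3 applies to $v_n=fpg_n$ at every point of the open arcs. Hence $(f_1-f_2)pg_n\to0$ uniformly near each such point, where $f_1,f_2$ are the two continuations of $f$.

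The function $(f_1-f_2)p$ is not identically zero. The maximum principle on a small circle avoiding its zeros shows that $g_n\to0$ uniformly near the point. Together with (5.5) this gives $\max_E|g_n|\to0$, a contradiction.

Thus $s_{\dim V_n}(F_\pm)\ge C^{-1}e^{-(2+\delta)L_n}$. Letting $\delta\to0$ proves (i).

(ii) By (5.3), $\sigma$ is injective on $A$. Hence $E'=D'\setminus\sigma(A)$ is a plate with
$$\omega_{E'}\circ\sigma=\omega\ \text{ on }A,\qquad m(E')=m .$$
Move the second integral in (2.1) to $\{\omega=1-\eta\}$. This set is mapped by $\sigma$ onto $\{\omega_{E'}=1-\eta\}$. It follows that $T_\mp=G_{2\eta}^*MG'_{2\eta}$, where $M$ is bounded and $G'_{2\eta}$ is the restriction operator associated with $E'$. Horn's inequality and Lemma 2.2 (i), with $\eta\to0$, give
$$\limsup_{n\to\infty}\big(s_1(T)\cdots s_n(T)\big)^{2/n^2}\le e^{-2m}. \tag{5.6}$$

For the lower bound we first describe $\partial E'$. Let $Y$ be the finite set of points of $\partial E'$ that $\sigma'$ maps to vertices. By (5.3), $\sigma'(\partial E')\subset E$. Every point of $\partial E'\setminus Y$ is a one-sided boundary value of $\sigma$ on an open arc. At the ends of an arc, these boundary values tend to points of $Y$.

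With $W,W_1,W_2$ as in Lemma 5.3, let $\sigma_i$ be the continuation of $\sigma|_{W_i}$ to $W$. Then
$$\sigma_1(W_2)\subset E',\qquad\sigma_2(W_1)\subset E'. \tag{5.7}$$
To see this, suppose that $\sigma_1(z)\in\sigma(A)$ for some $z\in W_2$. The same then holds on an open subset of $W_2$. By (5.3) we have $\sigma_1=\sigma_2$ there, so the jump of $S$ vanishes identically. This is impossible. The second inclusion is proved in the same way.

Take the spaces $\mathcal R_n$ associated with $(D',E')$. Let $V_n$ consist of their elements that vanish to order at least $\delta n$ on $Y$; we do not subtract constants from them. The space $V_n$ embeds in $\mathcal D_\mp$, and $\dim V_n\ge(1-C\delta)n$. If $\psi\in V_n$ and $\max_{E'}|\psi|=1$, then for large $n$
$$|\psi|\le e^{L_n(1-\omega_{E'})},\qquad\|\psi\|\le e^{L_n}.$$
As in (5.5), $|\psi|\le e^{-\delta n/2}$ on a fixed neighborhood of $Y$.

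We claim that $\|T_\mp\psi\|\ge e^{-(1+\delta)L_n}$ for large $n$. Suppose that this fails along a sequence $\psi_n$, and put $v_n=\overline{\psi_n\circ\sigma}$. By (5.7), $|v_{n,1}|\le1$ on $W_2$ and $|v_{n,2}|\le1$ on $W_1$. So all hypotheses of Lemma 5.3 hold, and $v_{n,1}-v_{n,2}\to0$ near $x$. It follows that both $v_{n,1}$ and $v_{n,2}$ are uniformly bounded in a *full* neighborhood of $x$.

Consequently, for each open arc and each of its sides, the continuations of $v_n$ form a normal family in a connected neighborhood of the arc. They tend to zero near the ends of the arc, since $\psi_n\to0$ near $Y$. By Vitali's theorem they tend to zero locally uniformly along the whole arc. Therefore $\max_{\partial E'}|\psi_n|\to0$, a contradiction.

We conclude as in (i) that $\liminf s_j(T)^{1/j}\ge e^{-2m}$. Now (5.4) and (5.6) prove (ii). ∎

### 5.3. Proofs of the main theorems

**Proposition 5.5.** *Suppose that $S$ is algebraic, $\Gamma$ is not a circle, and $\Omega_\pm$ is non-crossing. Then $\epsilon_\pm=m_\pm=:m$, $(d_j^\pm)^{1/j}\to e^{-m}$, and (5.1) holds.*

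*Proof.* The Stahl cut is admissible, and every admissible plate competes in Stahl's problem. So $\epsilon_\pm=m$.

We have $q_\beta^\pm\ge a\operatorname{Re}F_\pm$. Theorem 3.1 and Proposition 5.4 (i) therefore give
$$N_\pm^{\rm out}(t)\ge\frac{1-o(1)}{2m}\log\frac1t . \tag{5.8}$$
To obtain the same bound for $N_\pm^{\rm in}$, we must show that the positive term $\beta\|T_\pm\phi\|^2$ cancels few negative eigenvalues.

Fix a small $\delta>0$. By (4.2) and (4.3), choose $G$ with $s_j(G)\le Ce^{-(m-\delta^2)j}$. This operator is injective. Let $V$ be the complex span of the first $n$ Takagi vectors of $F_\pm$. Let $\ell_j$ be the squared singular values of $G|_V$. Let $\tau_j$ be the singular values of the form $F_\pm|_V$ with respect to the norm $\|G\,\cdot\|$.

Taking determinants gives $\prod_{j\le n}s_j(F_\pm)=\prod_{j\le n}\ell_j\tau_j$. By Proposition 5.4 (i),
$$\prod_{j\le n}\tau_j\ \prod_{j\le n}(\ell_je^{2mj})\ge e^{-o(n^2)} .$$
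Each of these $2n$ factors is at most $Ce^{2\delta^2n}$. So for large $n$, at most $5\delta n$ of them are smaller than $e^{-\delta n}$. We obtain:

- a real subspace of $V$ of dimension at least $(1-5\delta)n$ on which $\operatorname{Re}F_\pm(\phi,\phi)\le-e^{-\delta n}\|G\phi\|^2$;
- a complex subspace of $V$ of codimension at most $5\delta n$ on which $\|G\phi\|^2\ge e^{-(2m+\delta)n}\|\phi\|^2$.

Since $\Omega_\pm$ is non-crossing, the sets $\sigma(\gamma)$ in (4.2) lie in one compact subset of $\Omega_\mp$ for all small $\eta$. By (4.2) and Lemma 2.2 (i), we can write $T_\pm=HG$, where $s_j(H)\le Ce^{-cj}$ and $c>0$ is independent of $\delta$. So there is also:

- a complex subspace of codimension at most $\delta n/c+1$ on which $\|T_\pm\phi\|\le Ce^{-\delta n}\|G\phi\|$.

The intersection of the three subspaces has real dimension at least $(1-C'\delta)n$, with $C'$ independent of $\delta$. On it, for large $n$,
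$$q^\pm_{2b}(\phi)\le\big(-ae^{-\delta n}+Ce^{-2\delta n}\big)\|G\phi\|^2\le-e^{-(2m+3\delta)n}\|\phi\|^2 .$$
Applying Theorem 3.1 and letting $\delta\to0$, we obtain (5.8) for $N_\pm^{\rm in}$.

Adding the two bounds gives $\liminf(d_j^\pm)^{1/j}\ge e^{-m}$. By Theorem 4.1 and (5.4), $(d_j^\pm)^{1/j}\to e^{-m}$. Equivalently, $N_\pm^{\rm in}+N_\pm^{\rm out}\sim m^{-1}\log(1/t)$. Together with the two lower bounds, this proves (5.1). ∎

*Proof of Theorem 5.1.* The assertions at $\pm k_0$ follow from Proposition 5.5.

On $\Omega_\mp$ the Schwarz function is meromorphic. By (2.1) and the residue theorem, $F_\mp$ has finite rank. Hence $n(t;-q_\beta^\mp)$ is bounded, and
$$n(t;q_\beta^\mp)=2\,\#\{j:\beta s_j(T)^2>t\}+O(1).$$
Theorem 3.1 shows that $N_\mp^{\rm in}$ is bounded. Applied with constants slightly closer to $b$, and combined with (2.5), it also gives (5.2).

Finally, $\nu_j^{1/j}\to e^{-2m}$ by (2.5) and Proposition 5.4 (ii). So (5.2) gives $(d_j^\mp)^{1/j}\to e^{-2m}$. ∎

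*Proof of Theorem 5.2.* Both sides are non-crossing, so Proposition 5.5 applies to both signs. The bound on the ratio is the second assertion of Theorem 4.1. ∎

### 5.4. Examples

In each example below, the cut lies on an axis of symmetry and joins two branch points. Its two normal derivatives therefore agree, and this property characterizes the Stahl cut [4, Section 2].

*Ellipses.* Let $\Omega_-=\varphi(\mathbb D)$ with $\varphi(w)=w^{-1}+e^{-\rho}w$. Then $E_+$ is the focal segment and $m_+=\rho/2$, so Theorem 5.1 recovers (1.2). The reflection maps $\varphi(\{e^{-\rho}<|w|<1\})$ into $\Omega$. Hence $\epsilon_-=\rho=2\epsilon_+$. Thus (4.1) is sharp at both points, and so is the factor two.

*Limaçons.* Let $\Omega=\varphi(\mathbb D)$ with $\varphi(w)=w+cw^2$ and $0<c<1/2$. Then $E_-=[-\infty,-1/(4c)]$. Its complement in $\Omega_-$ is the conformal image of $\{|w|>1,\ \operatorname{Re}w>-1/(2c)\}$. The exponent is therefore $\operatorname{arccosh}\frac1{2c}$ at $-k_0$, and twice this number at $k_0$. The order is opposite to that of the ellipse.

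*Cassini ovals.* Let $\Omega=\{|z^2-1|<r\}$ with $r>1$. The cuts are $[-1,1]$ and the part $|z|\ge\sqrt{r^2-1}$ of the extended imaginary axis. The function $(z^2-1)/r$ and its reciprocal map the two resulting rings two-to-one onto $\mathbb D\setminus[-1/r,0]$. So the two exponents are equal, and each is half the modulus of this Grötzsch ring.

## Conclusion

The eigenvalues near $k_0$ and $-k_0$ are governed by the interior and exterior Friedrichs operators, respectively, together with a common term of second order in the electrostatic NP operator. The fast convergence at $-k_0$ on an ellipse occurs because the Schwarz function has no branch point in the exterior, so that only the second-order term remains. The same mechanism gives an exact factor two for every noncircular boundary with a rational conformal map on one side.

On an arbitrary analytic boundary we have obtained the reduction of Theorem 3.1, the two-sided bounds (3.2), and the sharp upper bounds (4.1), but no exact limit. It remains to find the rates on a general algebraic curve, where both terms may contribute at the same exponential order. We also do not know whether the true exponents, when they exist, always have ratio in $[1/2,2]$, as the radii $\epsilon_\pm$ do.
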